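# Universal ternary lattices over real quadratic fields, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kala, Krásenský, Park, Yatsyna and Żmija showed that at most 13 real quadratic fields have a universal ternary lattice. Their proof ends with a computer search over the discriminants below 10,000. We give a short proof that can be checked by hand. We also reprove, with smaller constants, their discriminant bounds for lattices of rank at most 7.

## 1. Introduction

No positive definite ternary form over $\mathbb Z$ represents every positive integer. Over $\mathbb Q(\sqrt5)$, however, Maaß [Ma] found that three squares represent every totally positive integer. Kitaoka predicted that such behaviour is exceptional.

**Kitaoka's Conjecture.** *Universal ternary lattices exist over only finitely many totally real fields.*

For classical forms, Chan–Kim–Raghavan [CKR] showed that the real quadratic fields in question are $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt3)$ and $\mathbb Q(\sqrt5)$. Kala–Kominers–Oller–Yatsyna [KKOY] recently showed that higher degrees contribute no further fields. For real quadratic fields and lattices that need not be classical or free, finiteness is due to Kim–Kim–Park [KKP]. Kala–Krásenský–Park–Yatsyna–Żmija [KK+] made it explicit as follows.

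**Theorem 1.1.** *If $\mathbb Q(\sqrt D)$, with $D>1$ squarefree, has a universal ternary lattice, then*
$$D\in\{2,3,5,6,7,10,13,17,21,33,41,65,77\}.$$

The proof in [KK+] bounds the discriminant by 10,000 and then excludes about 3,000 fields in Magma. We know of no earlier proof without a computer.

We project the lattice onto the line orthogonal to two short vectors. All values on this line lie in one square class, which is a strong restriction. Section 3 uses it to exclude all discriminants $\ge193$ by one argument. Below that bound, we either rescale by a nonsquare totally positive unit (Section 4) or lower the discriminant of the lattice by a descent (Section 5). A few fields still need individual checks, and these are all displayed.

The other main result of [KK+] also has a short proof, given in Section 6. Let $\gamma_p$ be the least quadratic non-residue modulo an odd prime $p$, and put $\gamma_2=7$. For $m\ge1$, let $C$ be the largest of $5$ and the $\gamma_p$ with $2<p\le2m^2$. Let $E$ be the largest $q\gamma_q$ over primes $q\le2Cm^3$.

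**Theorem 1.2.** *Suppose that a classical lattice of rank at most $\rho$ over a real quadratic field of discriminant $\Delta$ represents all totally positive multiples of $m$. Then $\sqrt\Delta$ is less than the following bound.*

| $\rho=3$ | $4$ | $5$ | $6$ | $7$ |
|---|---|---|---|---|
| $3Cm^2$ | $6Cm^2$ | $\max(3C^2m^2,12Cm^3)$ | $\max(3CEm^2,12Cm^3)$ | $\max(3E^2m^2,16CEm^4)$ |

Several ingredients come from earlier work. The use of small elements to force rational inner products is from [KKP, KK+]. Lemma 6.1, the splitting of the Gram matrix in Section 6, and our final test elements for $D=14,26,61,73,85$ are taken from [KK+]. Vectors representing units are exploited in [CKR, DK+, KKK]. Our descent is a variant of Watson's transformations [Wa]; compare [JLO].

## 2. Preliminaries

### 2.1. Number fields

Let $F=\mathbb Q(\sqrt D)$ have ring of integers $\mathcal O$ and discriminant $\Delta$, and put $s=\sqrt\Delta$. We write $\xi'$ for the conjugate of $\xi$, $\succeq$ for inequality in both embeddings, and $\mathcal O^+$ for the totally positive integers. We write $\xi\sim\eta$ if $\xi\eta\in F^{\times2}$. Put
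$$[\xi]=(\xi-\xi')/s,\qquad \Sigma(c)=\mathcal O\cap\{c\lambda^2:\lambda\in F\}.$$
Thus $[\xi]\in\mathbb Z$ for $\xi\in\mathcal O$, and $[\xi]=0$ exactly when $\xi$ is rational. We apply $[\cdot]$ to vectors and matrices entrywise.

Let $\alpha=(a+s)/2$ be the element of $\mathcal O$ with $[\alpha]=1$ and $0<\alpha'<1$. For $\xi,\gamma\in\mathcal O$ we clearly have
$$0\preceq\xi\preceq\gamma,\quad \gamma'<s\quad\Longrightarrow\quad 0\le[\xi]\le[\gamma].\tag{2.1}$$

**Lemma 2.1.** *Let $P$ be a positive definite form with coefficients in $\mathbb Z$, let $h>0$, and let $\gamma\in\mathcal O^+$ with $[\gamma]\ge0$. If $v\in\mathcal O^n\setminus\mathbb Z^n$ and $P(v)\preceq h\gamma$, then*
$$s\le h[\gamma]+2\sqrt{h\gamma'}.$$
*If $P([v])\ge4$, then $h$ may be replaced by $h/4$.*

*Proof.* The triangle inequality gives $s\sqrt{P([v])}\le\sqrt{h\gamma}+\sqrt{h\gamma'}$. So $s\le\sqrt{h\gamma}+\sqrt{h\gamma'}$, with $h/4$ in place of $h$ in the second case. Dividing $h\gamma-h\gamma'=h[\gamma]s$ by this sum gives $\sqrt{h\gamma}-\sqrt{h\gamma'}\le h[\gamma]$. The claim follows. ∎

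### 2.2. Quadratic lattices

A *lattice* is a finitely generated torsion-free $\mathcal O$-module $L$ with a totally positive definite quadratic map $Q:L\to\mathcal O$. Put $b(u,v)=Q(u+v)-Q(u)-Q(v)$, so that $b(u,v)^2\preceq4Q(u)Q(v)$. The lattice is *classical* if $b(L,L)\subset2\mathcal O$, and *universal* if it represents all of $\mathcal O^+$.

We use standard facts on quadratic spaces from [OM]. In particular, an anisotropic ternary space of determinant $d$ does not represent $-d$.

**Until the end of Section 5, we assume that $D$ is not listed in Theorem 1.1 and that $L$ is a universal ternary lattice.** Let $d$ be the determinant of $L\otimes F$. Either $\Delta\ge29$ is odd or $D\ge11$. Hence $t\in\mathcal O$ is rational whenever $t^2\preceq10$ or $0\preceq t\preceq5$.

Modulo 2, the form $b$ is alternating on a locally free module of rank 3. So the Pfaffian of any four vectors vanishes modulo 2:
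$$b(u_1,u_2)b(u_3,u_4)+b(u_1,u_3)b(u_2,u_4)+b(u_1,u_4)b(u_2,u_3)\in2\mathcal O.\tag{2.2}$$

### 2.3. Projection onto a line

Fix $e\in L$ with $Q(e)=1$. Let $f\in L$ be such that $n=Q(f)$ and $z=b(e,f)$ are rational and $k=4n-z^2>0$. Put
$$x_u=b(u,f),\qquad y_u=b(u,e),\qquad P(x,y)=x^2-zxy+ny^2.$$
Projecting onto the plane of $e,f$ and onto its orthogonal line gives
$$kQ(u)=P(x_u,y_u)+\varphi(u),\qquad \varphi(u)\in\Sigma(d).\tag{2.3}$$

Call $u$ *flat* if $x_u,y_u\in\mathbb Z$. Since $\varphi$ has rank one, $\varphi(u)\varphi(v)=\psi^2$, where $2\psi$ is the value of the polar form of $\varphi$ at $(u,v)$. Polarizing (2.3) therefore shows that
$$\varphi(u)\varphi(v)=\psi^2\quad\text{with}\quad[\psi]=\tfrac k2[b(u,v)]\qquad\text{for flat }u,v.\tag{2.4}$$

Our *standard choice* starts from any $f$ with $Q(f)=2$. After a change of sign, $z\in\{0,1,2\}$. If $z=2$, we replace $f$ by $f-e$. We then choose $g\in L$ according to the table, so that $kQ(g)\notin P(\mathbb Z^2)$.

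| $k$ | $4$ | $7$ | $8$ |
|---|---|---|---|
| $P$ | $x^2+y^2$ | $x^2-xy+2y^2$ | $x^2+2y^2$ |
| $Q(g)$ | $3$ | $3$ | $5$ |

Finally, choose $w_j\in L$ with $Q(w_j)=\alpha+j$, and write $w=w_0$.

**Lemma 2.2.** *Let $\Delta\ge44$ and let $k$ be odd. Suppose that $Q(u)\in\{2,3\}$ and $kQ(u)\notin P(\mathbb Z^2)$. Then $u$ and $w$ are not both flat.*

*Proof.* Suppose they are. As $z$ is odd, (2.2) for $e,f,u,w$ shows that $[b(u,w)]$ is even. Since $b(u,w)^2\preceq12\alpha$ and $s>3+2\sqrt3$, Lemma 2.1 gives $[b(u,w)]=0$. By (2.4), $\varphi(u)\varphi(w)$ is rational. But $\varphi(u)$ is a nonzero rational number and $\varphi(w)$ is irrational. ∎

## 3. Large discriminants

We make the standard choice of $f$. When $w$ is flat, we put $r=P(x_w,y_w)$. Then $\varphi(w)=k\alpha-r$ and $0\le r<k$.

**Lemma 3.1.** *Let $s>12$, let $0\le j\le5$, and let $w$ be flat. Assume that either*

1. *$w_j$ is flat, or*
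2. *$k=8$, $y_{w_j}\in\mathbb Z$, and some flat vector $u$ has odd $y_u$.*

*Then $r+kj\in P(\mathbb Z^2)$.*

*Proof.* In the second case, (2.2) for $e,f,u,w_j$ shows that $[x_{w_j}]$ is even. As $x_{w_j}^2\preceq8(\alpha+j)$ and $s>2+2\sqrt{12}$, Lemma 2.1 shows that $w_j$ is flat here too.

For $t=b(w,w_j)$ we have
$$|[t]|\,s\le2\sqrt{\alpha(\alpha+j)}+2\sqrt{\alpha'(\alpha'+j)}<2s+12<3s.$$
So $|[\psi]|\le k$ in (2.4), and thus $|\psi|\le ks+|\psi'|$. With $\rho_i=\varphi(w_i)'\ge0$, this says
$$(ks+\rho_0)(ks+\rho_j)\le(ks+\sqrt{\rho_0\rho_j})^2.$$
Hence $\rho_0=\rho_j$, so $\varphi(w_j)=\varphi(w)$ and $P(x_{w_j},y_{w_j})=r+kj$. ∎

**Proposition 3.2.** *We have $\Delta<193$.*

*Proof.* Otherwise $s>4+4\sqrt6$. By Lemma 2.1, the vectors $g$ and $w$ are flat, and $y_{w_j}\in\mathbb Z$ for $j\le5$. If $k=4$, all these $w_j$ are flat.

Lemma 2.2 excludes $k=7$. If $k=4$, then $r=0,1$ or $2$. Lemma 3.1 would make $12$, $21$ or $6$, respectively, a sum of two squares. So $k=8$ and $r\in\{0,1,2,3,4,6\}$.

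Put $m=\varphi(g)\in\{1,\dots,40\}$ and $t=b(g,w)$. Since $m\varphi(w)$ is irrational, $[t]\ne0$ by (2.4). Since $t^2\preceq20\alpha$, Lemma 2.1 gives $[t]=\pm1$. So $m(8\alpha-r)=\psi^2$ with $[\psi]=4$, which forces $\psi=m+2s$. Thus there is an integer $n$ with
$$m+n=4a-r,\qquad mn=4\Delta.\tag{3.1}$$
In particular, $\mathrm N(8\alpha-r)=(m-n)^2$ is a square.

*We claim that $r=1$ unless $D\in\{66,70,91\}$.* If $y_g$ or $y_w$ is odd, this follows from Lemma 3.1, because $x^2+2y^2$ misses $40,10,35,20,14$.

Suppose that both are even and $r\neq1$. Then $r\in\{0,4\}$, so $m$ and $n$ are even by (3.1). Now $m=40-x_g^2-2y_g^2$ and (3.1) give $m=4m_1$, $n=4n_1$ and $D=m_1n_1$. As $D$ is squarefree, $m_1\in\{1,2,6,7,10\}$. Moreover $D\ge49$, $m_1+n_1\equiv r/4\pmod2$, and
$$(\sqrt{m_1}-\sqrt{n_1})^2=2\alpha'-r/4<2-r/4.$$
For $r=0$ this leaves $D=7\cdot13$. For $r=4$, the vector $w_2$ is not flat, by Lemma 3.1. So $s\le8+2\sqrt{24}$, that is, $D\le79$, and this leaves $D=66,70$. The claim is proved.

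For $D=66,70,91$, the norms of $8\alpha-r$ with $r=0,1,4$ are $(960,817,400)$, $(704,561,144)$ and $(576,417,-48)$. Each triple contains only one square. So in every case $r$, and with it $d\sim8\alpha-r$, depends only on $F$.

For a totally positive unit $\varepsilon$, the lattice $(L,\varepsilon Q)$ is universal of determinant $\varepsilon d$. Hence every such unit is a square. The fundamental unit therefore has norm $-1$, and $\Delta$ has no prime factor $\equiv3\pmod4$. This excludes $D=66,70,91$, so $r=1$. But then (3.1) makes one of $m,n$ a divisor of $\Delta$ that is $\equiv3\pmod4$, a contradiction. ∎

## 4. Fundamental unit of norm $+1$

In this section we suppose that there is a totally positive nonsquare unit $\varepsilon$, and derive a contradiction. Note that $44\le\Delta<193$.

Take $e_2\in L$ with $Q(e_2)=\varepsilon$, and put $t=b(e,e_2)$. Then $t^2/\varepsilon\preceq4$ is a rational integer other than $1$ and $4$. The vector $f=e-(t/\varepsilon)e_2$ has $Q(f)=1$ and $b(e,f)=2-t^2/\varepsilon$. If $t^2=3\varepsilon$, then $k=3$. By Lemma 2.1, vectors of values $2$ and $\alpha$ are then flat, contrary to Lemma 2.2.

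So $e$ is orthogonal either to $e_2$ (if $t=0$) or to $f$ (if $t^2=2\varepsilon$). Complete this pair to an orthogonal basis of $L\otimes F$. The *components* $\xi_1,\xi_2,\xi_3$ of $u\in L$ are the values of $4Q$ on its three projections. They satisfy
$$\xi_1+\xi_2+\xi_3=4Q(u),\qquad \xi_1\in\Sigma(1),\quad \xi_2\in\Sigma(\varepsilon)\text{ or }\Sigma(1)\text{ respectively},\quad \xi_3\in\Sigma(c),$$
for a fixed square class $c$. The *twist* $(L,Q/\varepsilon)$, with the vectors $e_2$ and $\varepsilon e$, is in the same situation with $\varepsilon c$ in place of $c$.

**Lemma 4.1.** *Suppose that some vector has $i$th component $0$ and another component coprime to $2$. Then the $i$th component of every vector lies in $4\mathcal O$.*

*Proof.* Say $i=1$, and let $v$ have components $(0,\eta_2,\eta_3)$ with $\eta_2$ coprime to 2. For $u\in L$ we have $2b(u,v)=\mu_2+\mu_3$, where $\mu_j\in\mathcal O$ and $\mu_j^2=\xi_j\eta_j$. Hence $\xi_2\eta_2\equiv\xi_3\eta_3\equiv-\xi_3\eta_2\pmod4$. So $4$ divides $\xi_2+\xi_3$, and therefore $\xi_1$. ∎

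### 4.1. The case $\varepsilon\not\sim2$

Here $t=0$ and $D\ne11,14$, so $x^2\preceq12$ implies $x\in\mathbb Z$. After twisting if necessary, $c\not\sim1,2$.

Consider a vector of value 2. If its component $\xi_2\preceq8$ is irrational, then $\alpha\le8$. This gives $D=15$ and $\xi_2=4\pm\sqrt{15}$. Otherwise $\xi_2\in\{0,3,5,6,7\}$. Since $\xi_1\in\{0,1,4\}$ and $\xi_3\notin\{1,2,4,8\}$, the components are
$$(1,0,7),\quad(1,7,0),\quad(0,3,5),\quad(0,5,3)\quad\text{or}\quad(0,4\pm\sqrt{15},4\mp\sqrt{15}).$$
Lemma 4.1 applies to each of these. Let $I(\kappa,c_0)$ denote the statement
$$\text{every }\gamma\in\mathcal O^+\text{ equals }\zeta+\tfrac14(x^2+\eta)\text{ with }\zeta\in\Sigma(c_0),\ x\in\mathcal O,\ \eta\in\Sigma(\kappa).$$
We may multiply the resulting decompositions by $\varepsilon$, since $\varepsilon\mathcal O^+=\mathcal O^+$. The first triple then gives $I(7,\varepsilon)$, the second gives both $I(7,c)$ and $I(7,7c)$, and the others give $I(15,\varepsilon)$.

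For $D=15,30,42,105$, the fundamental units are $4+\sqrt{15}$, $11+2\sqrt{30}$, $13+2\sqrt{42}$ and $41+4\sqrt{105}$. Their classes are $6,5,7,5$, so $\varepsilon\not\sim3$ in these four fields.

*Assume $I(15,\varepsilon)$.* For $\gamma=2$ we have $\zeta=0$, so $15\sim8,7$ or $4$. Hence $D\in\{15,30,105\}$. For $\gamma=3$ we again have $\zeta=0$, so $15\sim12,11,8$ or $3$. This leaves $D=30$.

*Assume $I(7,c_0)$.* For $\gamma=3$, the value $\zeta=0$ would give $7\sim2,3$ or $11$, that is, $D\in\{14,21,77\}$. Hence $c_0\sim1,2$ or $3$.

- For the first triple this means $\varepsilon\sim3$. Take $\gamma=2\varepsilon$ and divide by $\varepsilon$. Then $8$ or $4$ is the sum of an element of $\Sigma(3)$, necessarily $0$ or $3$, and an element of $\Sigma(21)$. So $21\sim1,2$ or $5$, and $D\in\{42,105\}$. This contradicts $\varepsilon\sim3$.
- For the second triple, both $c$ and $7c$ are among the classes of $1,2,3$. Hence $D=42$, and $I(7,2)$ holds.

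We are left with $I(15,5)$ for $D=30$ and $I(7,2)$ for $D=42$. Take $\gamma=7+\sqrt D$, which equals $\alpha+1$ and $\alpha$, respectively. By (2.1), a nonzero $\zeta$ would be $1$ or would have norm $6$, $19$ or $7$. None of these lies in $\Sigma(c_0)$, so $\zeta=0$. Lemma 2.1 gives $x\in\mathbb Z$. The norm of $\eta=4\gamma-x^2$ is then $304$, $249$ or $96$ for $D=30$, and $112$ or $57$ for $D=42$. But elements of $\Sigma(\kappa)$ have square norm, a contradiction.

### 4.2. The case $\varepsilon\sim2$

Now $\Delta=4D$, and $u^2-Dv^2=\pm2$ is solvable. So $D$ is not divisible by $5$, $13$ or $21$, which gives
$$D\in\{11,14,19,22,23,31,34,38,43,46,47\}.$$

We list the possible components of $w$. By Lemma 2.1, the only irrational square $\preceq4\alpha$ is $(2+\sqrt{11})^2$, for $D=11$. An irrational element $(u+v\sqrt D)^2/2\preceq4\alpha$ of $\Sigma(2)$ has $0<uv\le4$ and $(u-v\sqrt D)^2\le8\alpha'$. Taking $v>0$, we find $v=1$ and
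$$(D,u)=(11,1),\ (11,3),\ (14,4),\ (19,3),\ (22,4),\ (38,4).$$
The rational values of $\xi_1$ and $\xi_2$ are at most $2$. The resulting values of $\xi_3$ outside $\Sigma(1)\cup\Sigma(2)$ have the following norms.

| $D$ | 11 | 14, 23, 34, 47 | 19 | 22, 46 | 31 | 38 | 43 |
|---|---|---|---|---|---|---|---|
| $\mathrm N(\xi_3)$ | 80, 20, 14 | 32 | 96, 57, 20, 17, 6 | 48 | 80, 33 | 176, 68, 17 | 96, 41 |

No two of these values have quotient $\sim2$. Indeed, only the pairs of norms $(80,20)$, $(96,6)$ and $(68,17)$ need checking, and the quotients there are $\sim5$, $1$ and $17$.

So, after twisting if necessary, $\xi_3\in\Sigma(1)\cup\Sigma(2)$. This occurs only for $D\in\{11,14,22,38\}$. The components are then a permutation of $(0,1,4\alpha-1)$ or, for $D=11$, of $(0,6+\sqrt{11},10+3\sqrt{11})$. Here $4\alpha-1\sim1$ if $D=11$, and $4\alpha-1\sim2$ otherwise.

Let $\mathcal N$ be the set of norms to $F$ from $F(\sqrt{-1})$ if $D=11$, and from $F(\sqrt{-2})$ otherwise. It contains $2$ and $\varepsilon$. By Lemma 4.1 and multiplication by $\varepsilon$, there is a class $c_0$ with
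$$\mathcal O^+\subset\Sigma(c_0)+\mathcal N\qquad\text{and}\qquad\mathcal O^+\subset\Sigma(2c_0)+\mathcal N.$$

For $D=11,22,38$, the element $\alpha+1$ has norm $14,14,26$. The prime of norm $7$ or $13$ dividing it is inert in the extension, so $\alpha+1\notin\mathcal N$. By (2.1), both $\Sigma(c_0)$ and $\Sigma(2c_0)$ meet $\{1,\alpha,\alpha+1\}$. This is impossible, as $\mathrm N(\alpha)=5,3,11$ and so the three norms lie in different rational square classes.

For $D=14$, the primes above $5$ and $13$ are inert in $F(\sqrt{-2})$. Thus $5\notin\mathcal N$, and both $c_0$ and $2c_0$ are among the classes of $1,2,3,5$. We may therefore take $c_0=1$. The only squares $\preceq\gamma=21+5\sqrt{14}$ are $0$ and $1$. But neither $\gamma$, of norm $91$, nor $\gamma-1=5(4+\sqrt{14})$ lies in $\mathcal N$. This contradiction completes the section.

## 5. Fundamental unit of norm $-1$

Now $\Delta<193$ has no prime factor $\equiv3\pmod4$. Also $\Delta\ne136$, where the fundamental unit $35+6\sqrt{34}$ has norm $1$. So $\Delta$ is one of $85,104,145,185$, or it is a prime between $29$ and $181$. The fields of these prime discriminants all have class number 1 [Co, Appendix B.2].

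### 5.1. Descent

Let $\mathfrak d(L)$ be the ideal generated by the numbers $\frac12\det(b(u_i,u_j))$ for $u_1,u_2,u_3\in L$. Among the universal ternary lattices, choose $L$ with $\mathfrak d(L)$ of least norm.

**Lemma 5.1.** *No prime ideal $\mathfrak p=(\pi)$ with $\pi\in\mathcal O^+$ divides $\mathfrak d(L)$. In particular, $d$ has even valuation at every such prime.*

*Proof.* Suppose that $\mathfrak p\mid\mathfrak d(L)$. Then the conic $Q=0$ on $L/\mathfrak pL$ is singular, so there is $\bar z\ne0$ with $Q(\bar z)=0$ and $b(\bar z,\cdot)=0$. By universality, $L\otimes F_{\mathfrak p}$ represents $-d$ and hence is isotropic. So there is $u\in L\setminus\mathfrak pL$ with $Q(u)\in\mathfrak p^2$.

If $b(u,L)\subset\mathfrak p$, then $L+\mathcal O\pi^{-1}u$ is a universal lattice contradicting minimality. Otherwise $\bar u$ and $\bar z$ span a plane on which $Q$ vanishes. Let $M\subset L$ be its preimage, so that $L=M+\mathcal Oe$. For $v=v_0+\xi e$ with $v_0\in M$ we have
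$$Q(v)\equiv\xi\,(\xi+b(v_0,e))\pmod{\mathfrak p}.$$
Thus if $Q(v)\in\mathfrak p$, then $M$ contains either $v$ or its reflection $v-b(v,e)e$. Therefore $(M,Q/\pi)$ is universal. Its ideal is $\mathfrak d(L)\mathfrak p^2\mathfrak p^{-3}$, again contradicting minimality. ∎

We return to the standard choice of $f$ and $g$. Four cases are best treated together.

**Lemma 5.2.** *The cases $(\Delta,k,d)=(61,7,1)$, $(73,7,1)$, $(104,8,1)$, $(104,8,2)$ do not occur.*

*Proof.* Let $R=P(x,y)+dz^2$, and take $\gamma$ from the table below. By (2.3), $k\gamma=R(p+\frac s2q)$ for some $p,q\in\mathbb Q^3$. Here $n=R(q)$ is a positive integer, except that $n\in\frac12\mathbb Z$ when $d=2$. Comparing rational and irrational parts shows that four times the Gram determinant of $p,q$ is
$$\delta=2kn\operatorname{Tr}\gamma-\Delta n^2-k^2[\gamma]^2\ge0.$$
The table lists all solutions $(n,\delta)$, together with an auxiliary prime $\ell$.

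| $(\Delta,k,d)$ | $\gamma$ | $(n,\delta;\ell)$ |
|---|---|---|
| $(61,7,1)$ | $(305+39s)/2$ | $(34,135;3),\ (36,135;3),\ (35,196)$ |
| $(73,7,1)$ | $(43+5s)/2$ | $(4,15;3)$ |
| $(104,8,1)$ | $7+\sqrt{26}$ | $(1,56;7)$ |
| $(104,8,2)$ | $10+\sqrt{26}$ | $(\frac12,70;5),\ (1,152;19),\ (\frac32,182;13),\ (2,160;5),\ (\frac52,86;43)$ |

In each case $R\cong\langle n,n\delta,kd\delta\rangle$ over $\mathbb Q$. At the listed prime $\ell$, the valuation of $\delta$ is odd, that of $n$ is even, and $-kdn$ is a nonsquare. So $R$ is anisotropic over $\mathbb Q_\ell$, which is false since $\ell\nmid2kd$. Finally, $(35,196)$ would give $\langle1,1,7\rangle\cong\langle35,35,7\rangle$, but only the second space is isotropic over $\mathbb Q_7$. ∎

### 5.2. Prime discriminants

Here every ideal has a totally positive generator, and every totally positive unit is a square. So Lemma 5.1 gives $d\sim1$, and $kQ(u)=P(x,y)+z^2$ with $x,y,z\in\mathcal O$.

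If $k=4$, then $4\alpha$ is a sum of three squares $t_i^2$ with $t_i\in\mathcal O$. The same holds if $k=8$: then $x\equiv z\pmod2$, and we can use $y$ and $(x\pm z)/2$. As $\Delta$ is odd, $[t_i^2]\equiv[t_i]\pmod2$, and so $\sum[t_i]^2\ge2$. Taking traces gives $4a\ge\Delta$, which fails for all $\Delta\ge29$.

If $k=7$, then $P+z^2\cong\langle1,1,7\rangle$ represents $21$ over $\mathcal O$, but not over $\mathbb Q_7$. So $7$ does not split in $F$, and the representation is irrational. Lemma 2.1 gives $\Delta\le84$. This leaves $\Delta=61,73$, which Lemma 5.2 excludes.

### 5.3. The discriminants 85, 104, 145 and 185

Let $S$ be the set of totally nonnegative numbers $k\alpha-P(x,y)$ with $x,y\in\mathcal O$. Lemma 2.1 gives $y\in\{0,\pm1\}$. Up to the symmetries of $P$, the only irrational values of $x$ are $(5+s)/2$, $(7+s)/2$ for $\Delta=85$, and $3+\sqrt{26}$, $4+\sqrt{26}$ for $\Delta=104$. The norms of the elements of $S$ follow, with those for irrational $x$ after the semicolon and with squares in bold.

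| $\Delta$ | $k=4$ | $k=7$ | $k=8$ |
|---|---|---|---|
| 85 | **144**, 101, 60 | **441**, 365, 291, 149; **25**, **36**, 21 | **576**, 489, 404, 321, 240, 84; 89, 51, **81**, 19 |
| 104 | 160, 113, 68 | 490, 407, 326, 170; 23, **4** | 640, 545, 452, **361**, 272, **100**; 65, 17, **36**, **16** |
| 145 | 96, 45 | 294, 204, 116 | 384, 281, 180, **81** |
| 185 | 160, 101, 44 | 490, 386, 284, 86 | 640, 521, 404, **289**, 176 |

As $L$ represents $\alpha$ and $\alpha'$, the set $S$ meets both square classes $d$ and $d'$. So either $\mathrm N(\varphi(w))$ is a square in $F$, or two norms in the same cell have a square product. Apart from bold entries, this happens only for the pair $272,17$. It comes from $4(11+2\sqrt{26})$ and $11+2\sqrt{26}$, which lie in one class that differs from its conjugate. Hence $\varphi(w)$ corresponds to a bold entry.

**$\Delta=145,185$.** Here $k=8$ and $w$ is flat with $r=3$, so $y_w$ is odd. An irrational $y$ with $y^2\preceq4(\alpha+4)$ would be $\pm(J+s)/2$ with $J$ odd. The two embeddings require $3.5<J<4.2$ and $4.9<J<3.6$ for the respective fields. So $y_{w_4}\in\mathbb Z$, and Lemma 3.1 makes $x^2+2y^2$ represent $35$, which is false.

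**$\Delta=104$.** The bold entries give $k=8$ with $d\sim1,2$ or $6$, or $k=7$ with $d\sim2$. Lemma 5.1 excludes $d\sim6$, as $3$ is inert. Lemma 5.2 excludes the other cases with $k=8$.

If $k=7$, then $g$ is flat by Lemma 2.1, and $21-P(x_g,y_g)\in\{2,8,13,18\}$. So $P(x_g,y_g)=8$, and $\pm(x_g,y_g)$ is $(0,2)$, $(2,2)$, $(3,1)$ or $(-2,1)$. After a change of sign, one of $g-e$, $g-f$, $g+f-e$ has value 2 and is orthogonal to $e$. This returns us to the case $k=8$.

**$\Delta=85$.** Since $\alpha\sim5$, the bold entries give
$$(k,d)=(4,5),\ (7,35),\ (7,10),\ (8,10),\ (8,15),\ (7,5).$$
In the first two cases $g$ is flat, and no positive integer $3k-P(x,y)$ lies in the class $d$. Lemma 5.1 excludes $d\sim10$, as $2$ is inert.

In the case $(8,15)$ we have $y_w=0$, and $x_w=\pm(5+s)/2$ is coprime to 2. By (2.2), $y_u\in2\mathcal O$ for every $u\in L$. For $u=w_2$ this gives $y_u\in\{0,\pm2\}$. So $8(\alpha+2)$ or $8(\alpha+1)$ is a norm from $F(\sqrt{-15})$. But $\mathrm N(\alpha+2)=35$ and $\mathrm N(\alpha+1)=21$, while the primes above 7 are inert in that extension.

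In the case $(7,5)$, let $\varepsilon_0=(9+s)/2$ and $\gamma=\varepsilon_0s\in\mathcal O^+$. The elements of $\Sigma(5)$ are the numbers $\lambda^2$ with $\lambda=u\frac{\sqrt5+\sqrt{17}}2+v(2\sqrt5+\sqrt{17})$ and $u,v\in\mathbb Z$. We compute
$$7\gamma-\lambda^2=\tfrac12\varepsilon_0(As+B),\qquad A=14-u^2-v^2,\quad B=7(u^2-v^2)-12uv.$$
By (2.3), one of these numbers is a norm from $F(\sqrt{-7})$. It is therefore totally nonnegative, and it has even valuation at the primes above 3 and 5, which are inert in this extension. Up to $(u,v)\mapsto(-v,u)$, which changes only the sign of $B$, the totally nonnegative cases are these.

| $(u,v)$ | (0,0) | (1,0) | (1,1) | (1,2) | (2,0) | (2,1) | (2,2) | (3,1) |
|---|---|---|---|---|---|---|---|---|
| $(85A^2-B^2)/4$ | 4165 | 3579 | 3024 | 1215 | 1929 | 1719 | 189 | 240 |

Every norm except $1719$ is divisible by 3 or 5 to an odd power. For $1719=9\cdot191$, the number is $3$ times an integer coprime to 3. So no case is possible, and Theorem 1.1 is proved. ∎

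## 6. Ranks at most 7

We drop the standing assumption and prove Theorem 1.2. Put $(N_1,N_2,N_3,N_4)=(1,2,C,E)$. Call a positive definite matrix in $M_i(\mathbb Z)$ *admissible* if its diagonal is $mn_1,\dots,mn_i$ with $n_1=1$ and $n_j\le N_j$.

**Lemma 6.1.** *Let $G$ be admissible of size $i\le3$. There is a positive integer $n\le N_{i+1}$ such that every symmetric rational matrix $\left(\begin{smallmatrix}G&v\\v^{\mathrm T}&mn\end{smallmatrix}\right)$ is nonsingular.*

*Proof.* It suffices that $G$ does not represent $mn$ over $\mathbb Q$. For $i=1$, take $n=2$.

For $i=2$, we have $G\cong\langle m,m\delta\rangle$ with $\delta=\det G\le2m^2$. Take $n=\gamma_p$ if an odd prime $p$ divides $\delta$ to an odd power. Otherwise $\delta$ is a square or twice a square, and we take $n=3$ or $5$, respectively.

For $i=3$, Hilbert reciprocity makes $G$ anisotropic at some prime $q\mid2\det G$. Hadamard's inequality gives $q\le2Cm^3$. So $G$ misses a square class of $\mathbb Q_q$, and every such class contains $mn$ for some $n\le q\gamma_q$. ∎

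*Proof of Theorem 1.2.* Let $(k,l)$ be one of $(3,1),(3,2),(3,3),(4,3),(4,4)$. It is enough to show that the rank is at least $k+l$ whenever
$$s\ge3m^2N_kN_l\qquad\text{and}\qquad s\ge2l\,m^lN_1\cdots N_l.$$
We take Gram matrices with respect to $b/2$. Let $\alpha_n\in\mathcal O$ satisfy $[\alpha_n]=n$ and $0<\alpha_n'<1$.

We shall choose vectors $u_1,\dots,u_k$ of values $mn$ with $n\le N_k$, and vectors $v_1,\dots,v_l$ of values $m\alpha_n$ with $n\le N_l$. By Lemma 2.1 and the first inequality, every inner product involving some $u_i$ is rational. Lemma 6.1 therefore lets us choose the $u_i$ successively so that their Gram matrix is admissible.

Next we choose the $v_j$ so that their Gram matrix $H$ has $[H]$ admissible. Start with $Q(v_1)=m\alpha_1$. At step $j\ge2$, take $Q(v_j)=m\alpha_n$ with $n$ given by Lemma 6.1. Then $[H]$ is nonsingular and has at most one negative eigenvalue. Suppose it has one, say $-\mu$.

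We have $s[H]=H-H'$ with $H$ and $H'$ positive semidefinite. So $\mu\le\operatorname{tr}(H')/s<jm/s$. The other eigenvalues of $[H]$ are at most the corresponding eigenvalues of $H/s$. Their product is thus at most the sum of the principal minors of $H/s$ of size $j-1$. By Hadamard's inequality and $s\ge30$, this sum is at most
$$(1+1/s)^{j-1}m^{j-1}N_1\cdots N_j\left(1+\tfrac12+\tfrac15+\tfrac1{21}\right)<2m^{j-1}N_1\cdots N_j.$$
Hence $0<|\det[H]|<1$, which is absurd for an integer matrix.

The Gram matrix of all $k+l$ vectors now satisfies $G=G'+s\operatorname{diag}(0,[H])$, with both summands positive semidefinite. A real null vector of $G$ has zero $v$-coordinates, because $[H]$ is definite. It is then zero, because the $u_i$ are independent. So the rank is at least $k+l$. ∎

**Remark 6.2.** The tables in [KK+, Theorem 1.2] are obtained from the bounds $5Cm^2$, $9Cm^2$, $45Cm^3$, $\max(45Cm^3,5CEm^2)$ and $\max(5E^2m^2,200CEm^4)$. Ours are smaller, since $\gamma_p<\sqrt p+1$ for odd $p$ gives $C\le15m$. So those tables follow by the same substitutions as in [KK+]:

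- For $m=1$ and $m=2$, one has $(C,E)=(5,21)$ and $(5,497)$.
- For $m\ge3$, the bound $\gamma_p<1.4p^{1/4}\log p$ for odd $p$ [Tre] gives $C<5m^{1/2}\log m$ and $E<200m^{35/8}(\log m)^{9/4}$.
- With $\kappa=\mathrm e^{-1/2}$, the bound $\gamma_p\ll_\epsilon p^{\kappa/4+\epsilon}$ [Bu] gives $C\ll_\epsilon m^{\kappa/2+\epsilon}$ and $E\ll_\epsilon m^{(3+\kappa/2)(1+\kappa/4)+\epsilon}$.
- Under GRH, the bound $\gamma_p<2(\log p)^2$ for odd $p$ [LLS] gives $C<18(\log m)^2$ and $E\ll m^3(\log m)^4$ for $m\ge3$.
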